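\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\J}{\boldsymbol{J}}
\newcommand{\hJ}{\widehat{\boldsymbol{J}}}
\newcommand{\bet}{\boldsymbol{\eta}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ds}{\,\mathrm{d}s}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{A short existence proof for the Cahn-Hilliard equation\\ with degenerate mobility and singular diffusion}
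\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Conti, Giorgini and Ricchi on global weak solutions to the Cahn-Hilliard equation with degenerate mobility and Flory-Huggins-de Gennes free energy. The approximate problem is an ordinary differential equation, in which the chemical potential is finite-dimensional and the concentration is recovered by minimization. No coefficient is regularized, and only one estimate is needed besides the energy balance. The argument also shows that $u$ and $\arcsin(u)$ belong to $L^4(0,T;H^2(\Omega))$ in every bounded smooth domain of $\R^3$, which was known for convex domains.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Let $\Omega\subset\R^3$ be a bounded smooth domain with outer unit normal $\nn$, let $T>0$, and put $\Omega_T=\Omega\times(0,T)$. This paper concerns the system
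\begin{align}
\partial_t u&=\Div(b(u)\nabla\mu), \label{A1}\\
\mu&=-\Div(a(u)\nabla u)+\frac{a'(u)}{2}|\nabla u|^2+f(u)-\theta_0u \label{A2}
\end{align}
in $\Omega_T$, together with the conditions
\begin{equation}\label{BIC}
\partial_\nn u=b(u)\partial_\nn\mu=0\quad\text{on }\partial\Omega\times(0,T),\qquad u(\cdot,0)=u_0\quad\text{in }\Omega.
\end{equation}
The unknown $u$ is the concentration difference in a binary mixture and takes values in $[-1,1]$, while $\mu$ is the chemical potential. At the pure phases $\pm1$ the mobility $b$ vanishes and the diffusion coefficient $a$ blows up:
\begin{equation}\label{ab}
b(s)=1-s^2,\qquad a(s)=\frac{2}{1-s^2}.
\end{equation}
Given $0<\theta<\theta_0$, the potential is defined by
\begin{equation}\label{pot}
F(s)=\frac\theta2\big((1+s)\ln(1+s)+(1-s)\ln(1-s)\big),\qquad f=F',\qquad \Psi(s)=F(s)-\frac{\theta_0}{2}s^2 .
\end{equation}
Observe that $bf'=\theta$. Smooth solutions conserve mass and dissipate the Flory-Huggins-de Gennes energy
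\begin{equation}\label{E}
E(u)=\int_\Omega\Big(\frac{a(u)}{2}|\nabla u|^2+\Psi(u)\Big)\dx
\end{equation}
at the rate $\int_\Omega b(u)|\nabla\mu|^2\dx$. As usual, the gradient term in \eqref{E} is taken to be zero on $\{|u|=1\}$, where $\nabla u=0$ almost everywhere. The model is the version for polymer blends, due to de Gennes \cite{dG}, of the theory of phase separation of Cahn and Hilliard \cite{CH}.

\subsection{Literature review}
For degenerate mobility and constant $a$, weak solutions were constructed by Elliott and Garcke \cite{EG}, who combined a regularization of the mobility with energy and entropy estimates. Lisini, Matthes and Savar\'e \cite{LMS} later gave a construction by minimizing movements. For positive and bounded $a$, we refer to \cite{SP1,CGGS} when the mobility is non-degenerate, and to \cite{ADG} when it degenerates.

The singular coefficient in \eqref{ab} was studied by Schimperna and Paw\l ow \cite{SP2} for constant mobility. Canc\`es and Matthes \cite{CM} treated a related nonlocal two-phase system with degenerate mobility. Both works assume that the domain is convex.

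Existence for \eqref{A1}--\eqref{pot} is due to Conti, Giorgini and Ricchi \cite{CGR}, and we know of no other proof. They regularize $a$ and $b$, and take the approximate solutions from the existence theorem for the non-degenerate equation in \cite{CGGS}. They then prove an $L^4(0,T;H^2(\Omega))$ bound in convex domains and, by a separate entropy argument, an $L^2(0,T;H^2(\Omega))$ bound in general domains. A further estimate, on the growth of $f(u)$ in $L^1$ as the regularization is removed, is used to identify the flux.

\subsection{The main results}
We prove \cite[Theorem 1.1]{CGR} in the following stronger form. Throughout, $\phi(s)=\arcsin(s)$ for $s\in[-1,1]$, and $(b\Psi'')(s)=\theta-\theta_0b(s)$.

\begin{theorem}\label{main}
Let $\Omega\subset\R^3$ be a bounded smooth domain and let $T>0$. Suppose that $u_0\in H^1(\Omega)$, $|u_0|\le1$ a.e.\ in $\Omega$, and $E(u_0)<\infty$. Then problem \eqref{A1}--\eqref{pot} has a weak solution $u$ with the following properties.
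\begin{itemize}
\item[(i)] \textbf{Regularity class}: $|u|\le1$ a.e.\ in $\Omega_T$, and
\begin{gather*}
u,\ \phi(u)\in L^\infty(0,T;H^1(\Omega))\cap L^4(0,T;H^2(\Omega)),\\
u\in C([0,T];L^2(\Omega)),\qquad \partial_tu\in L^2(0,T;(H^1(\Omega))').
\end{gather*}
\item[(ii)] \textbf{Weak formulation}: $u(0)=u_0$, and there is $\J\in L^2(\Omega_T;\R^3)$ such that
\begin{equation}\label{weak}
\int_0^T\langle\partial_tu,v\rangle\dt=-\int_{\Omega_T}\J\cdot\nabla v\dx\dt,\qquad\forall\,v\in L^2(0,T;H^1(\Omega)),
\end{equation}
and
\begin{equation}\label{flux}
\begin{split}
\int_{\Omega_T}\J\cdot\bet\dx\dt
&=\int_{\Omega_T}2\Delta\phi(u)\Big[\sqrt{b(u)}\Div\bet+b'(u)\nabla\phi(u)\cdot\bet\Big]\dx\dt\\
&\quad+\int_{\Omega_T}(b\Psi'')(u)\nabla u\cdot\bet\dx\dt
\end{split}
\end{equation}
for every $\bet\in C_c^\infty(\overline\Omega\times(0,T);\R^3)$ with $\bet\cdot\nn=0$ on $\partial\Omega\times(0,T)$.
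\item[(iii)] \textbf{Energy inequality}: $\J=\sqrt{b(u)}\,\hJ$ for some $\hJ\in L^2(\Omega_T;\R^3)$, and
\begin{equation}\label{EI}
E(u(t))+\int_0^t\!\!\int_\Omega|\hJ|^2\dx\ds\le E(u_0),\qquad\forall\,t\in[0,T].
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
In \cite{CGR}, the $L^4(0,T;H^2(\Omega))$ regularity requires $\Omega$ to be convex, and \eqref{EI} is stated for almost every $t$. That paper also assumes that the mean of $u_0$ lies in $(-1,1)$. This only excludes the constants $\pm1$, and it plays no role here.
\end{remark}

For completeness, we also give a short proof of the second theorem of \cite{CGR}, which recovers a formulation of the type used in \cite{CM}. The function $\sqrt b\,\Psi'$ is extended continuously to $[-1,1]$ by the value $0$ at the endpoints.

\begin{theorem}\label{second}
Let $u$ satisfy \textup{(i)} and \textup{(ii)}, possibly with $L^2(0,T;H^2(\Omega))$ in place of $L^4(0,T;H^2(\Omega))$, and let $q=-2\Delta\phi(u)+(\sqrt b\,\Psi')(u)$. Then
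\begin{equation}\label{weakq}
\int_0^T\langle\partial_tu,\eta\rangle\dt=\int_{\Omega_T}q\Big[\sqrt{b(u)}\,\Delta\eta+b'(u)\nabla\phi(u)\cdot\nabla\eta\Big]\dx\dt
\end{equation}
for every $\eta\in C_c^\infty(\overline\Omega\times(0,T))$ with $\partial_\nn\eta=0$ on $\partial\Omega\times(0,T)$.
\end{theorem}

\subsection{Key ideas}
As in \cite{SP2,CGR}, we use the variable $\vp=\phi(u)$. Then $\sqrt{b(u)}=\cos\vp$, and \eqref{A2} reads
\begin{equation}\label{muphi}
\mu=-\frac{2\Delta\vp}{\cos\vp}+f(u)-\theta_0u .
\end{equation}
The proof has two ingredients.

\begin{itemize}
\item[1.] \emph{A finite-dimensional chemical potential.} We apply the Galerkin method to \eqref{A1} only, and obtain $u$ by minimizing a penalized energy. The Euler-Lagrange equation is \eqref{muphi}, with a projection in the harmless term $\theta_0u$. Since $\mu$ is finite-dimensional, it is bounded, and the logarithmic potential keeps $u$ away from $\pm1$. The approximate solutions are thus smooth in space, and all formal computations apply to them with the original $a$, $b$ and $F$. This replaces the existence theorem of \cite{CGGS}, the regularization of the coefficients and the estimate of $f(u)$.

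The scheme combines two classical devices: the Moreau envelope \cite{Mo}, and approximation in the dual variable, as in the entropy closures of Levermore \cite{Le} and the boundedness-by-entropy method of J\"ungel \cite{Ju}. We have not seen it used for this equation.

\item[2.] \emph{One second-order estimate for all domains.} Following \cite{CGR}, we multiply \eqref{muphi} by $-\Delta u$. The resulting integral is coercive by Lemma \ref{key}. For convex domains, that lemma is essentially the case of \cite[Lemma 4.1]{CGR} used in that paper, and it rests on the same vector field. The latter result was inspired by \cite{CM}, and inequalities of this kind go back to \cite{GST,JM}. We shorten the algebra to one completed square. We also observe that the inequality leaves room to absorb the boundary term of a non-convex domain, by the classical argument found in \cite[Section 3.1]{Gr}. This makes the entropy estimate unnecessary. (Convexity was recently removed from the approach of \cite{LMS} by Murai \cite{Mu}.)
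\end{itemize}

\section{Functional setting}\label{setting}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of $L^2(\Omega)$, and $\langle\cdot,\cdot\rangle$ for the duality between $(H^1(\Omega))'$ and $H^1(\Omega)$. Matrices carry the Frobenius product $A:B$ and norm $|A|$. Besides elementary facts on Sobolev spaces and ordinary differential equations, we use two standard results.
\begin{itemize}
\item \emph{Neumann regularity} \cite[Chapter 2]{Gr}. Let $v\in H^1(\Omega)$ and $g\in H^k(\Omega)$, $k\ge0$, satisfy $(\nabla v,\nabla\zeta)=(g,\zeta)$ for all $\zeta\in C^\infty(\overline\Omega)$. Then $v\in H^{k+2}(\Omega)$, $-\Delta v=g$ and $\partial_\nn v=0$.
\item \emph{Aubin-Lions-Simon lemma} \cite[Corollary 4]{Si}. A bounded subset of $L^\infty(0,T;H^1(\Omega))$ whose time derivatives are bounded in $L^2(0,T;(H^1(\Omega))')$ is relatively compact in $C([0,T];L^2(\Omega))$.
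\end{itemize}

For $\ve>0$, let $V_\ve\subset C^\infty(\overline\Omega)$ be the finite-dimensional space spanned by the Neumann eigenfunctions of $-\Delta$ with eigenvalue at most $1/\ve$. Let $P=P_\ve$ be the $L^2$-orthogonal projection onto $V_\ve$. Expansion in eigenfunctions shows that, for $v\in H^1(\Omega)$ and $w\in V_\ve$,
\begin{equation}\label{proj}
\|\nabla Pv\|\le\|\nabla v\|,\qquad\|v-Pv\|^2\le\ve\|\nabla v\|^2,\qquad\ve\|\nabla w\|^2\le\|w\|^2,
\end{equation}
and that $Pv\to v$ in $H^1(\Omega)$ as $\ve\to0$.

Let $\cK=\{u\in H^1(\Omega):|u|\le1\text{ a.e.},\ E(u)<\infty\}$. For $0<\kappa<1$, we denote the truncation of $u$ by $u^\kappa=\max\{-\kappa,\min\{u,\kappa\}\}$.

\begin{lemma}\label{K}
A function $u:\Omega\to[-1,1]$ belongs to $\cK$ if and only if $\phi(u)\in H^1(\Omega)$. In this case
\begin{equation}\label{Ephi}
\nabla u=\sqrt{b(u)}\,\nabla\phi(u),\qquad E(u)=\|\nabla\phi(u)\|^2+\int_\Omega\Psi(u)\dx .
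\end{equation}
Moreover, the sublevel sets of $E$ in $\cK$ are compact in $L^2(\Omega)$.
\end{lemma}

\begin{proof}
If $\phi(u)\in H^1(\Omega)$, then \eqref{Ephi} follows from the chain rule for $u=\sin\phi(u)$, since $\nabla\phi(u)=0$ a.e.\ on $\{|u|=1\}$. Conversely, if $u\in\cK$, the functions $\phi(u^\kappa)$ are bounded in $H^1(\Omega)$ and converge uniformly to $\phi(u)$ as $\kappa\to1$. Finally, if $E(u_n)\le c$, a subsequence of $\phi(u_n)$ converges weakly in $H^1(\Omega)$ and a.e.\ to some $\vp$ with $|\vp|\le\pi/2$. Along it, $u_n\to\sin\vp$ in $L^2(\Omega)$, and $E(\sin\vp)\le c$ by \eqref{Ephi} and the continuity of $\Psi$ on $[-1,1]$.
\end{proof}

\section{Approximation scheme}\label{scheme}

In this section $\ve\in(0,1/\theta_0]$ is fixed.

\subsection{The penalized energy}
For $w\in V_\ve$ and $u\in\cK$, we define
\begin{equation}\label{F}
\cF(w,u)=E(u)+\frac{\theta_0}{2}\|u-Pu\|^2+\frac1{2\ve}\|w-Pu\|^2,\qquad\cE(w)=\inf_{u\in\cK}\cF(w,u).
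\end{equation}

\begin{lemma}\label{min}
For each $w\in V_\ve$, the functional $\cF(w,\cdot)$ has a unique minimizer $u=u[w]$ in $\cK$. Set
\[
\vp=\phi(u),\qquad\mu=\mu[w]=\frac{w-Pu}{\ve}\in V_\ve .
\]
\begin{itemize}
\item[(a)] We have $\vp\in C^\infty(\overline\Omega)$, $|\vp|<\pi/2$ in $\overline\Omega$, $\partial_\nn\vp=0$ on $\partial\Omega$, and
\begin{equation}\label{EL}
\mu=-\frac{2\Delta\vp}{\cos\vp}+f(u)-\theta_0Pu\quad\text{in }\Omega .
\end{equation}
\item[(b)] The maps $w\mapsto u[w]$ and $w\mapsto\mu[w]$ are Lipschitz continuous for the $L^2$ norm.
\item[(c)] The function $\cE$ is of class $C^1$ on $V_\ve$, with gradient $\mu[w]$.
\end{itemize}
\end{lemma}

\begin{proof}
Minimizers exist by Lemma \ref{K}, because the last two terms of $\cF$ are non-negative and continuous in $L^2(\Omega)$. Since $\|u\|^2=\|Pu\|^2+\|u-Pu\|^2$, we can write
\begin{equation}\label{split}
\cF(w,u)=\|\nabla\phi(u)\|^2+\int_\Omega F(u)\dx+Q(u),\qquad Q(u)=\frac1{2\ve}\|w-Pu\|^2-\frac{\theta_0}2\|Pu\|^2 .
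\end{equation}

(a) Let $u$ be any minimizer. The $L^2$-gradient of $Q$ at $v$ is $-\ve^{-1}(w-Pv)-\theta_0Pv\in V_\ve$. As $V_\ve$ is finite-dimensional, this gradient is bounded in $L^\infty(\Omega)$ by a constant $L=L(\ve,w)$ for all $|v|\le1$. Choose $\kappa\in(0,1)$ with $f(\kappa)>L$. Truncation does not increase the first term in \eqref{split}, and $F(u)-F(u^\kappa)\ge f(\kappa)|u-u^\kappa|$ because $F$ is even and convex. Hence
\[
0\le\cF(w,u^\kappa)-\cF(w,u)\le(L-f(\kappa))\|u-u^\kappa\|_{L^1(\Omega)},
\]
so that $|u|\le\kappa$. We may therefore differentiate $s\mapsto\cF(w,\sin(\vp+s\zeta))$ at $s=0$, for any $\zeta\in C^\infty(\overline\Omega)$, and we find
\[
2(\nabla\vp,\nabla\zeta)=\big((\mu+\theta_0Pu-f(\sin\vp))\cos\vp,\zeta\big).
\]
Here $\mu+\theta_0Pu$ is smooth and $|\vp|\le\phi(\kappa)<\pi/2$, so the source term lies in $H^k(\Omega)$ whenever $\vp$ does. Repeated use of Neumann regularity gives (a).

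(b) The function
\[
(s,p)\mapsto\frac{|p|^2}{1-s^2}=\sup_{\xi\in\R^3}\big(2\xi\cdot p-|\xi|^2+s^2|\xi|^2\big)
\]
is convex on $(-1,1)\times\R^3$. Also, $F''\ge\theta$, and $Q$ is convex since $\ve\theta_0\le1$. Thus $\cF(w,\cdot)-\frac\theta2\|\cdot\|^2$ is convex on $\{v\in H^1(\Omega):\|v\|_{L^\infty(\Omega)}<1\}$, a convex subset of $\cK$ which contains all minimizers by (a). If $u_i$ minimizes $\cF(w_i,\cdot)$ for $i=1,2$, it follows that
\[
\frac\theta2\|u_1-u_2\|^2\le\cF(w_1,u_2)-\cF(w_1,u_1).
\]
Adding the same inequality with the indices exchanged, we obtain
\[
\theta\|u_1-u_2\|^2\le\frac1\ve(w_1-w_2,u_1-u_2).
\]
This proves uniqueness and (b).

(c) For $w,z\in V_\ve$,
\[
\cE(z)-\cE(w)\le\cF(z,u[w])-\cF(w,u[w])=(\mu[w],z-w)+\frac1{2\ve}\|z-w\|^2 .
\]
Exchanging $w$ and $z$ and using (b), we get $\cE(z)-\cE(w)=(\mu[w],z-w)+O(\|z-w\|^2)$.
\end{proof}

\subsection{Existence of approximating solutions}
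Consider the ordinary differential equation in $V_\ve$
\begin{equation}\label{ODE}
(\partial_tw,v)=-\big(b(u[w])\nabla\mu[w],\nabla v\big),\quad\forall\,v\in V_\ve,\qquad w(0)=Pu_0 .
\end{equation}
All norms on $V_\ve$ are equivalent, and $b$ is bounded and Lipschitz on $[-1,1]$. By Lemma \ref{min}(b), the right-hand side is therefore locally Lipschitz in $w$, with at most linear growth. Hence \eqref{ODE} has a unique solution $w_\ve\in C^1([0,\infty);V_\ve)$. We set
\[
u_\ve=u[w_\ve],\qquad\vp_\ve=\phi(u_\ve),\qquad\mu_\ve=\mu[w_\ve],\qquad\hJ_\ve=\sqrt{b(u_\ve)}\,\nabla\mu_\ve,\qquad\J_\ve=b(u_\ve)\nabla\mu_\ve .
\]
The functions $u_\ve$ and $\vp_\ve$ are continuous in time with values in $L^2(\Omega)$, and smooth in space at each time. In particular, they are measurable with values in $H^2(\Omega)$. We never differentiate them in time.

By Lemma \ref{min}(c) and \eqref{ODE} with $v=\mu_\ve$, we have $\frac{\mathrm d}{\mathrm dt}\cE(w_\ve)=-\|\hJ_\ve\|^2$. Since $\cE(Pu_0)\le\cF(Pu_0,u_0)$, we conclude from \eqref{proj} that
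\begin{equation}\label{EIeps}
\cF(w_\ve(t),u_\ve(t))+\int_0^t\|\hJ_\ve\|^2\ds\le E(u_0)+\frac{\ve\theta_0}{2}\|\nabla u_0\|^2,\qquad\forall\,t\ge0 .
\end{equation}

\section{Existence of weak solutions: proof of Theorem \ref{main}}

From now on, $C$ denotes constants that do not depend on $\ve\in(0,1/\theta_0]$ or on $t\in[0,T]$.

\subsection{Energy estimates}
As $\Psi$ and $\phi$ are bounded, \eqref{Ephi}, \eqref{F} and \eqref{EIeps} give
\begin{equation}\label{B1}
\|\vp_\ve(t)\|_{H^1(\Omega)}+\|u_\ve(t)\|_{H^1(\Omega)}+\|\hJ_\ve\|_{L^2(\Omega_T)}\le C,\qquad\|w_\ve(t)-Pu_\ve(t)\|^2\le C\ve .
\end{equation}
Applying \eqref{proj} to $u_\ve$ and to $w_\ve-Pu_\ve\in V_\ve$, we deduce
\begin{equation}\label{B2}
\|Pu_\ve(t)\|_{H^1(\Omega)}+\|w_\ve(t)\|_{H^1(\Omega)}\le C,\qquad\|w_\ve(t)-u_\ve(t)\|^2\le C\ve .
\end{equation}
Since $\partial_tw_\ve\in V_\ve$, equation \eqref{ODE} can be written as
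\begin{equation}\label{weakeps}
(\partial_tw_\ve,v)=-(\J_\ve,\nabla Pv),\qquad\forall\,v\in H^1(\Omega).
\end{equation}
Using $|\J_\ve|\le|\hJ_\ve|$ and \eqref{proj}, we obtain
\begin{equation}\label{B3}
\|\partial_tw_\ve\|_{L^2(0,T;(H^1(\Omega))')}\le C .
\end{equation}

\subsection{Key estimate of $\phi(u_\ve)$}

\begin{lemma}\label{key}
There is a constant $C_\Omega$, depending only on $\Omega$, such that
\[
\int_\Omega\big(|\Delta v|^2-\tan v\,|\nabla v|^2\Delta v\big)\dx\ge\frac14\|D^2v\|^2+\frac13\|\nabla v\|_{L^4(\Omega)}^4-C_\Omega\|\nabla v\|^2
\]
for every $v\in C^\infty(\overline\Omega)$ with $|v|<\pi/2$ in $\overline\Omega$ and $\partial_\nn v=0$ on $\partial\Omega$.
\end{lemma}

\begin{proof}
Let $M=|\nabla v|^2I-\nabla v\otimes\nabla v$. In three dimensions $|M|^2=2|\nabla v|^4$, and so
\begin{align*}
\Div\big(\tan v\,|\nabla v|^2\nabla v\big)
&=(1+\tan^2v)|\nabla v|^4+\tan v\,\big(3|\nabla v|^2\Delta v-2M:D^2v\big)\\
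&=|\nabla v|^4+3\tan v\,|\nabla v|^2\Delta v-2|D^2v|^2+\tfrac12\big|(\tan v)M-2D^2v\big|^2 .
\end{align*}
The left-hand side has zero integral, because $\partial_\nn v=0$. Dropping the last square, we find
\begin{equation}\label{k1}
-\int_\Omega\tan v\,|\nabla v|^2\Delta v\dx\ge\frac13\|\nabla v\|^4_{L^4(\Omega)}-\frac23\|D^2v\|^2 .
\end{equation}

It remains to compare $\|D^2v\|$ with $\|\Delta v\|$. Extend $\nn$ to a smooth vector field on $\overline\Omega$. On $\partial\Omega$, differentiating $\nabla v\cdot\nn=0$ in the tangential direction $\nabla v$ gives $(D^2v\,\nabla v)\cdot\nn=-(D\nn\,\nabla v)\cdot\nabla v$. Since $|D^2v|^2-|\Delta v|^2=\Div(D^2v\,\nabla v-\Delta v\,\nabla v)$, the divergence theorem and Young's inequality yield
\begin{equation}\label{k2}
\begin{split}
\|D^2v\|^2-\|\Delta v\|^2&\le C\int_{\partial\Omega}|\nabla v|^2\,\mathrm dS=C\int_\Omega\Div\big(|\nabla v|^2\nn\big)\dx\\
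&\le\frac1{12}\|D^2v\|^2+C_\Omega\|\nabla v\|^2 .
\end{split}
\end{equation}
The claim follows from \eqref{k1} and \eqref{k2}, as $1-\frac1{12}-\frac23=\frac14$.
\end{proof}

Fix $t\in[0,T]$. From $u_\ve=\sin\vp_\ve$ we get $\partial_\nn u_\ve=0$ and
\begin{equation}\label{D2u}
D^2u_\ve=\cos\vp_\ve\,D^2\vp_\ve-\sin\vp_\ve\,\nabla\vp_\ve\otimes\nabla\vp_\ve .
\end{equation}
We multiply \eqref{EL} by $-\Delta u_\ve=-\cos\vp_\ve\,(\Delta\vp_\ve-\tan\vp_\ve|\nabla\vp_\ve|^2)$ and integrate by parts. Since $\nabla\mu_\ve\cdot\nabla u_\ve=\hJ_\ve\cdot\nabla\vp_\ve$, the result is
\[
2\int_\Omega\big(|\Delta\vp_\ve|^2-\tan\vp_\ve|\nabla\vp_\ve|^2\Delta\vp_\ve\big)\dx+\int_\Omega f'(u_\ve)|\nabla u_\ve|^2\dx=(\hJ_\ve,\nabla\vp_\ve)+\theta_0(\nabla Pu_\ve,\nabla u_\ve).
\]
The second integral is non-negative. Lemma \ref{key}, \eqref{B1} and \eqref{B2} therefore give
\[
\|D^2\vp_\ve\|^2+\|\nabla\vp_\ve\|^4_{L^4(\Omega)}\le C\big(1+\|\hJ_\ve\|\big).
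\]
By \eqref{D2u}, the same bound holds for $\|D^2u_\ve\|^2$. Squaring and integrating in time, we arrive at
\begin{equation}\label{B4}
\|\vp_\ve\|_{L^4(0,T;H^2(\Omega))}+\|u_\ve\|_{L^4(0,T;H^2(\Omega))}\le C .
\end{equation}

\subsection{Convergences}
By \eqref{B2}, \eqref{B3} and the Aubin-Lions-Simon lemma, $w_\ve$ converges in $C([0,T];L^2(\Omega))$ to some $u$ along a sequence $\ve\to0$. By \eqref{B1} and \eqref{B2}, so do $u_\ve$ and $Pu_\ve$. In particular, $|u|\le1$ and $u(0)=\lim_{\ve\to0}Pu_0=u_0$. After a further extraction, $u_\ve\to u$ a.e.\ in $\Omega_T$, and hence $\vp_\ve\to\phi(u)$ in $L^2(\Omega_T)$. The uniform bounds then give (i), together with
\begin{equation}\label{conv}
\begin{aligned}
\partial_tw_\ve&\rightharpoonup\partial_tu&&\text{in }L^2(0,T;(H^1(\Omega))'),\\
\nabla u_\ve\rightharpoonup\nabla u,\quad\nabla Pu_\ve\rightharpoonup\nabla u,\quad\Delta\vp_\ve\rightharpoonup\Delta\phi(u),\quad\hJ_\ve&\rightharpoonup\hJ&&\text{in }L^2(\Omega_T),
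\end{aligned}
\end{equation}
for some $\hJ$, again up to a subsequence. The inequality $\|\nabla v\|^2\le C\|v\|\,\|v\|_{H^2(\Omega)}$ and \eqref{B4} also imply
\begin{equation}\label{strong}
\nabla\vp_\ve\to\nabla\phi(u)\quad\text{in }L^2(\Omega_T).
\end{equation}
Finally, let $g$ be continuous on $[-1,1]$. By dominated convergence, if $z_\ve$ tends to $z$ weakly (respectively, strongly) in $L^2(\Omega_T)$, then $g(u_\ve)z_\ve$ tends to $g(u)z$ in the same sense. In particular,
\[
\J_\ve=\sqrt{b(u_\ve)}\,\hJ_\ve\rightharpoonup\sqrt{b(u)}\,\hJ=:\J\quad\text{in }L^2(\Omega_T).
\]

\subsection{Passage to the limit}
For $v\in L^2(0,T;H^1(\Omega))$, we have $\nabla Pv\to\nabla v$ in $L^2(\Omega_T)$. Integrating \eqref{weakeps} in time and letting $\ve\to0$, we obtain \eqref{weak}.

Let $\bet$ be as in (ii). From \eqref{EL} and $bf'=\theta$,
\[
\J_\ve=-2b(u_\ve)\nabla\Big(\frac{\Delta\vp_\ve}{\cos\vp_\ve}\Big)+\theta\nabla u_\ve-\theta_0b(u_\ve)\nabla Pu_\ve .
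\]
We multiply by $\bet$ and integrate the first term by parts. There is no boundary contribution, and
\[
\frac{\Div(b(u_\ve)\bet)}{\cos\vp_\ve}=\sqrt{b(u_\ve)}\Div\bet+b'(u_\ve)\nabla\vp_\ve\cdot\bet .
\]
Thus
\begin{align*}
\int_{\Omega_T}\J_\ve\cdot\bet\dx\dt
&=\int_{\Omega_T}2\Delta\vp_\ve\Big[\sqrt{b(u_\ve)}\Div\bet+b'(u_\ve)\nabla\vp_\ve\cdot\bet\Big]\dx\dt\\
&\quad+\int_{\Omega_T}\big(\theta\nabla u_\ve-\theta_0b(u_\ve)\nabla Pu_\ve\big)\cdot\bet\dx\dt .
\end{align*}
The square bracket converges strongly in $L^2(\Omega_T)$ by \eqref{strong}. By \eqref{conv}, $\Delta\vp_\ve$ converges weakly to $\Delta\phi(u)$, and the vector field in the last integral converges weakly to $(b\Psi'')(u)\nabla u$. This proves \eqref{flux}.

\subsection{Energy inequality}
Let $t\in[0,T]$. Since $u_\ve(t)\to u(t)$ in $L^2(\Omega)$, Lemma \ref{K} shows that $u(t)\in\cK$ and
\[
E(u(t))\le\liminf_{\ve\to0}E(u_\ve(t))\le\liminf_{\ve\to0}\cF(w_\ve(t),u_\ve(t)).
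\]
The dissipation in \eqref{EIeps} is weakly lower semicontinuous, so \eqref{EI} follows. This completes the proof of Theorem \ref{main}.\qed

\section{An equivalent weak formulation: proof of Theorem \ref{second}}

The function $h(r)=(b\Psi')(\sin r)$ satisfies
\[
h'(r)=b'(\sin r)\,(\sqrt b\,\Psi')(\sin r)+(b\Psi'')(\sin r)\cos r,\qquad|r|<\pi/2,
\]
so it extends to a $C^1$ function on $[-\pi/2,\pi/2]$. Put $p=(\sqrt b\,\Psi')(u)$. Then $h(\phi(u))=\sqrt{b(u)}\,p$, and the chain rule and \eqref{Ephi} give
\[
\nabla\big(\sqrt{b(u)}\,p\big)=b'(u)\,p\,\nabla\phi(u)+(b\Psi'')(u)\nabla u .
\]
Multiplying by $\nabla\eta$ and integrating by parts, we get
\[
-\int_{\Omega_T}(b\Psi'')(u)\nabla u\cdot\nabla\eta\dx\dt=\int_{\Omega_T}p\Big[\sqrt{b(u)}\,\Delta\eta+b'(u)\nabla\phi(u)\cdot\nabla\eta\Big]\dx\dt .
\]
Now take $v=\eta$ in \eqref{weak} and $\bet=\nabla\eta$ in \eqref{flux}. Since $q=-2\Delta\phi(u)+p$, these three identities yield \eqref{weakq}.\qed

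\end{document}
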